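# Coordination capacity of a cascade by one greedy pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuff, Permuter and Cover determined the empirical coordination capacity of cascade networks of any length. We give a one-page proof whose only probabilistic tools are Chebyshev's inequality and the union bound. The code comes from pruning the tree of all action sequences, from the leaves to the root, by a single threshold rule. The same rule gives achievability for their other empirical coordination networks, without their strong Markov lemma.

## 1. The theorem

Alphabets are finite, logarithms are to base 2, and bold letters denote blocks of length $n$. The *type* of a tuple of blocks is its empirical joint distribution. Distances between distributions are in total variation.

A source node observes $\mathbf X$, i.i.d. with law $p_0$. It is followed by a line of nodes $1,\dots,k$. The link into node $i$ carries one of at most $2^{nR_i}$ messages. From this message, node $i$ computes its block of actions and, if $i<k$, its message to node $i+1$. The nodes may use common or private randomness independent of the source.

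A target $p=p_0(x)p(y_1,\dots,y_k|x)$ is *achievable* at rates $(R_1,\dots,R_k)$ if, for some sequence of codes, the type of the source and actions tends to $p$ in probability. The *coordination capacity region* is the closure of the set of achievable tuples $(R_1,\dots,R_k,p(y_1,\dots,y_k|x))$.

For $(X,Y_1,\dots,Y_k)\sim p$, put
$$W_i=(Y_i,\dots,Y_k),\qquad I_i=I(X;W_i).$$
Thus $W_{k+1}$ is the empty tuple and $I_{k+1}=0$.

**Theorem 1.** *The coordination capacity region is given by $R_i\ge I_i$ for $i=1,\dots,k$. More precisely:*

**(a)** *If $R_i>I_i$ for all $i$, then $p$ is achievable by deterministic codes.*

**(b)** *If $R_i<I_i$ for some $i$, then there are $c,\delta>0$ such that, for every $n$ and every code, the type is within $\delta$ of $p$ with probability at most $2^{-cn}$.*

Parts (a) and (b) determine the region because each $I_i$ is continuous in $p$.

This is the main result of Cuff, Permuter and Cover [1], announced in their abstract. The case $k=1$ is their Theorem 3, the case $k=2$ is their Theorem 5, and general $k$ appears in their Section VIII. They prove a weak converse in place of (b).

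## 2. Previous proofs and what is new

The code has a known layered form, going back to Yamamoto [2]: describe the last node's actions, then the previous node's actions given those, and so on. The difficulty is that the source and a codeword chosen for it are not jointly i.i.d., so the next layer does not receive the input it was designed for. The established methods are as follows.

1. **Typicality** [1, 3]. One draws random codebooks and bounds from below, uniformly over typical inputs, the probability that a fresh codeword is jointly typical with the input. This needs type counting or a conditional typicality lemma, and a new tolerance at each layer. The recent two-node analysis [4] also uses random coding and types.

2. **Random covering with information densities** [5, §9.3], [6, 7]. This avoids type counting. One draws a codebook, computes the probability of $M$ independent misses, changes measure, applies an inequality such as $(1-xy)^M\le 1-x+e^{-yM}$, and extracts a good codebook. A cascade needs this conditionally at each layer.

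3. **Channel simulation.** One restores the i.i.d. law, exactly or approximately, by rejection sampling [8, 9], Poisson representations [10, 11] or soft covering [12]. One must construct a sampler, establish its output law, control its message size, compose the layers and remove the common randomness. This gives the shortest derivations I know if the simulation theorem is quoted, but that theorem contains the difficulty.

**What is new** is the proof of (a). We build an inner codebook for *every* possible outer word before selecting any outer word. An inner layer then passes to the next layer only a set: the source blocks it can serve. The selection rule works for arbitrary sets, and both the size bound and the covering bound can be read off from it.

The proof therefore has no codebook ensemble, sampler or derandomization. It needs no lower bound on a hitting probability, no type counting and no nested tolerances. The error analysis for the whole cascade is one displayed inequality. To my knowledge this proof has not appeared before.

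**Ideas from elsewhere.** Maximal codes are due to Feinstein [13]. Csiszár and Körner [14] derive the two-node rate-distortion theorem from a maximal code for the backward channel, using typical-set estimates. Threshold rules are familiar from set-cover algorithms. Carrying an arbitrary likely event through a covering step goes back to Wyner [15]; see also [6, 7]. The proof of (b) is a standard change of measure.

## 3. Proof of Theorem 1

### Achievability

Choose $\varepsilon>0$ with $R_i\ge I_i+2k\varepsilon$ for all $i$, and set
$$K_i=2^{n(I_i-I_{i+1}+\varepsilon)},\qquad M_i=2^{n\varepsilon}K_i .$$
Let $(\mathbf X,\mathbf W_1)$ consist of $n$ independent copies of $(X,W_1)$. Every probability below refers to this i.i.d. law, which we also denote by $p$.

Let $G$ be the set of pairs $(\mathbf x,\mathbf w_1)$ of positive probability whose type is within $n^{-1/3}$ of the target and which satisfy
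$$p(\mathbf x|\mathbf w_i)\le K_i\,p(\mathbf x|\mathbf w_{i+1})\qquad(i=1,\dots,k).\tag{1}$$
Each entry of the type has variance at most $1/n$. The logarithm of $p(\mathbf X|\mathbf W_i)/p(\mathbf X|\mathbf W_{i+1})$ is a sum of $n$ bounded i.i.d. terms with mean $I_i-I_{i+1}$. So $P(G)\to1$ by Chebyshev's inequality.

**The greedy pass.** Form a tree whose vertices at level $i$ are the values of $\mathbf W_i$ of positive probability. The parent of $(\mathbf y_i,\dots,\mathbf y_k)$ is $(\mathbf y_{i+1},\dots,\mathbf y_k)$. The leaves are at level 1, and the root is the empty tuple.

We give each vertex $v$ a set $C(v)$ of source blocks. For a leaf, put $C(v)=\{\mathbf x:(\mathbf x,v)\in G\}$. Then, for $i=1,\dots,k$, treat each vertex $w$ at level $i+1$ as follows.

> Start with $C(w)=\emptyset$ and scan the children $v$ of $w$ in any order. If $p\big(C(v)\setminus C(w)\,\big|\,w\big)>1/M_i$, *keep* $v$ and add $C(v)$ to $C(w)$.

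Here $p(\cdot|w)$ is the law of $\mathbf X$ given $\mathbf W_{i+1}=w$. Its total mass is 1, so at most $M_i$ children are kept. Since $C(w)$ only grows, at the end *every* child $v$, kept or not, satisfies
$$p\big(C(v)\setminus C(w)\,\big|\,w\big)\le 1/M_i.\tag{2}$$

**The root covers almost everything.** On $G$ we have $\mathbf X\in C(\mathbf W_1)$. If also $\mathbf X\notin C(\mathrm{root})$, then $\mathbf X\in C(\mathbf W_i)\setminus C(\mathbf W_{i+1})$ for some $i$. Sum over the vertices $v$ at level $i$, writing $w$ for the parent of $v$. By (1) and then (2),
$$P\big(G,\ \mathbf X\in C(\mathbf W_i)\setminus C(\mathbf W_{i+1})\big)\le\sum_v p(v)\,K_i\,p\big(C(v)\setminus C(w)\,\big|\,w\big)\le\frac{K_i}{M_i}.$$
Hence $P(\mathbf X\notin C(\mathrm{root}))\le P(G^c)+k2^{-n\varepsilon}\to0$.

**The code.** Call a vertex *live* if it can be reached from the root through kept children. Level $i$ has at most $M_i\cdots M_k\le2^{nR_i}$ live vertices, so link $i$ can name any of them.

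Each $\mathbf x\in C(\mathrm{root})$ lies in $C(v)$ for some live leaf $v$, and the source node sends that leaf. For other $\mathbf x$ it sends a fixed live leaf, which exists for large $n$. Each node outputs the first block of the vertex it receives and forwards the parent. Whenever $\mathbf x\in C(\mathrm{root})$, the source and actions lie in $G$, so their type is within $n^{-1/3}$ of the target. ∎

### Converse

Suppose $R_i<I_i$, and discard source letters of probability zero. For small $\theta>0$, define a strictly positive kernel from $W_i$ to $X$ by
$$q(x|w)=(1-\theta)p(x|w)+\theta p_0(x),$$
taking $p(x|w)=p_0(x)$ when $p(w)=0$. The bounded function $\log\big(q(x|w)/p_0(x)\big)$ has mean at least $I_i+\log(1-\theta)$ under $p$. Choose $\theta,c>0$ so that this exceeds $R_i+c$. Then, for small $\delta$, every tuple whose type is within $\delta$ of $p$ satisfies
$$p_0^n(\mathbf x)\le 2^{-n(R_i+c)}q^n(\mathbf x|\mathbf w_i).$$

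Fix all the randomness of the code. The actions $\mathbf w_i$ are then determined by the message on link $i$, so they take at most $2^{nR_i}$ values. Summing the right side over these values and over all $\mathbf x$ bounds the probability of success by $2^{-cn}$. Now average over the randomness. ∎

This completes the proof of the main theorem.

## 4. The other networks

This section is not needed for Theorem 1. It shows that the same rule handles the remaining empirical coordination networks of [1].

### 4.1 The isolated node

Theorem 4 of [1] concerns $k=2$, actions $(Y,Z)$, and no message at all on the second link. Its region is: $Z$ independent of $X$, and $R_1\ge I(X;Y|Z)$.

Under independence, $I(X;Y|Z)=I(X;Y,Z)$. Necessity thus follows from (b) with $R_2=0$. For sufficiency, run the greedy pass below the root, which gives $P(\mathbf X\in C(\mathbf Z))\to1$. By independence, some fixed $\mathbf z$ has $P(\mathbf X\in C(\mathbf z))$ at least as large. Keep only this child of the root.

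### 4.2 Side information

When the sender sees only part of the state, we replace the sets $C(v)$ by conditional probabilities. The next lemma takes over the role of Theorem 12 and Lemmas 13 and 14 of [1]. Its covering part is known by random coding [6, 7], and its labelling step is Wyner–Ziv binning [16].

**Lemma 2.** *Let $A,D_1,\dots,D_r$ be functions of $S$, let $S-A-U$ be a Markov chain, and let $\rho_\ell>I(A;U)-I(D_\ell;U)$. Suppose the i.i.d. blocks $(\mathbf S,\mathbf U)$ lie in a set $G=G_n$ with probability tending to 1.*

*Then there are maps $f$, labellings $b_\ell$ with at most $2^{n\rho_\ell}$ values, and decoders $g_\ell$ such that, with probability tending to 1, the word $\mathbf u=f(\mathbf A)$ satisfies*
$$(\mathbf S,\mathbf u)\in G\quad\text{and}\quad g_\ell(b_\ell(\mathbf u),\mathbf D_\ell)=\mathbf u\ \text{ for all }\ell.\tag{3}$$

*Proof.* Choose $\varepsilon>0$ with $\rho_\ell\ge I(A;U)-I(D_\ell;U)+4\varepsilon$ for all $\ell$. Data processing gives $\rho_\ell>0$. Put
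$$K=2^{n(I(A;U)+\varepsilon)},\qquad M=2^{n\varepsilon}K,\qquad L_\ell=2^{n(I(D_\ell;U)-\varepsilon)}.$$
Consider only blocks of positive probability. By Chebyshev's inequality we may shrink $G$, keeping $P(G)\to1$, so that on $G$
$$p(\mathbf a|\mathbf u)\le Kp(\mathbf a),\qquad p(\mathbf d_\ell|\mathbf u)\ge L_\ell\,p(\mathbf d_\ell)\quad\text{for all }\ell.\tag{4}$$

Let $\varphi_{\mathbf u}(\mathbf a)=P((\mathbf S,\mathbf u)\in G\mid\mathbf A=\mathbf a)$. This vanishes unless the first inequality in (4) holds. The Markov property gives $E\varphi_{\mathbf U}(\mathbf A)=P(G)$.

Start with $\psi=0$ and scan the words $\mathbf u$. Keep $\mathbf u$, and replace $\psi$ by $\max(\psi,\varphi_{\mathbf u})$, whenever this raises $E\psi(\mathbf A)$ by more than $1/M$. At most $M$ words are kept. At the end, $E(\varphi_{\mathbf u}(\mathbf A)-\psi(\mathbf A))_+\le1/M$ for every $\mathbf u$. Therefore
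$$P(G)-E\psi(\mathbf A)\le\sum_{\mathbf u,\mathbf a}p(\mathbf u)p(\mathbf a|\mathbf u)\big(\varphi_{\mathbf u}(\mathbf a)-\psi(\mathbf a)\big)_+\le K/M.$$
In particular, some word is kept when $n$ is large. Let $f(\mathbf a)$ be a kept word maximizing $\varphi_{\mathbf u}(\mathbf a)$. Then $P((\mathbf S,f(\mathbf A))\in G)=E\psi(\mathbf A)\to1$.

Decoder $\ell$ lists the kept words satisfying its inequality in (4). Summing that inequality over $\mathbf d_\ell$ shows that each fixed word is listed with probability at most $1/L_\ell$. So the expected list size is at most $M/L_\ell$. The list contains $f(\mathbf A)$ whenever $(\mathbf S,f(\mathbf A))\in G$.

Average over all labellings with $N_\ell=\lfloor2^{n\rho_\ell}\rfloor$ labels. The probability that another listed word shares the label of $f(\mathbf A)$ is at most $M/(L_\ell N_\ell)\le2^{1-n\varepsilon}$. Fix a labelling that does this well, and decode to a listed word with the received label. ∎

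**Composition.** As in Section 3, we build the last step first. Let $S_0$ be the tuple of sources, and let $S_j=(S_{j-1},U_j)$ for $j=1,\dots,m$. Suppose the sender of $U_j$ knows a function $A_j$ of $S_{j-1}$, and that $S_{j-1}-A_j-U_j$ is a Markov chain.

Let $G^{(m)}$ be the set of blocks $\mathbf s_m$ whose type is within $n^{-1/3}$ of the law of $S_m$. For $j=m,\dots,1$, apply Lemma 2 to $G^{(j)}$, and let $G^{(j-1)}$ be the set of blocks $\mathbf s_{j-1}$ for which (3) holds. Each of these sets has i.i.d. probability tending to 1.

If the source block lies in $G^{(0)}$, then running the steps forward decodes every word correctly and ends in $G^{(m)}$. A node that has decoded a word can compute any of its labels, and so can relay it.

**Applications.** The three remaining networks of [1] are as follows.

- *Degraded source.* The sources are $X$ and $Y=f_0(X)$. Links 1, 2, 3 are $X\to Y$, $X\to Z$, $Y\to Z$. The auxiliary variable $U$ is arbitrary.
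- *Broadcast.* The source is $X$. Links 1, 2 are $X\to Y$, $X\to Z$. Again $U$ is arbitrary.
- *Cascade multiterminal.* The sources are $X,Y$. Links 1, 2 are $X\to Y$, $Y\to Z$. The joint law is $p_0(x,y)p(u,v|x)p(z|y,u,v)$.

The table lists the steps in forward order.

| Network | Word | $A$ | Link | $D$ | Rate |
|---|---|---|---|---|---|
| Degraded source | $U$ | $X$ | 1 | $Y$ | $I(X;U\mid Y)$ |
| | (relayed) | | 3 | none | $I(X;U)$ |
| | $Z$ | $X,U$ | 2 | $U$ | $I(X;Z\mid U)$ |
| Broadcast | $U$ | $X$ | 1 and 2 | none | $I(X;U)$ |
| | $Y$ | $X,U$ | 1 | $U$ | $I(X;Y\mid U)$ |
| | $Z$ | $X,U,Y$ | 2 | $U$ | $I(X,Y;Z\mid U)$ |
| Multiterminal | $U$ | $X$ | 1 | $Y$ | $I(X;U\mid Y)$ |
| | (relayed) | | 2 | none | $I(X;U)$ |
| | $V$ | $X,U$ | 1 | $Y,U$ | $I(X;V\mid Y,U)$ |
| | $Z$ | $Y,U,V$ | 2 | $U$ | $I(Y,V;Z\mid U)$ |

Adding the rates on each link and taking closures gives the achievability statements of [1, Theorems 6–8]:

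- *Degraded source:* $R_1\ge I(X;U|Y)$, $R_2\ge I(X;Z|U)$ and $R_3\ge I(X;U)$.
- *Broadcast:* $R_1\ge I(X;U,Y)$ and $R_2\ge I(X;U,Z)+I(Y;Z|X,U)$. Exchanging $Y$ and $Z$ and time-sharing gives the whole inner bound.
- *Multiterminal:* $R_1\ge I(X;U,V|Y)$ and $R_2\ge I(X;U)+I(Y,V;Z|U)$.

I claim no simplification of the converse bounds for these three networks, or of the separate results in [1] on strong coordination.

## References

1. P. Cuff, H. Permuter and T. Cover, Coordination capacity, *IEEE Trans. Inf. Theory* 56 (2010), 4181–4206; arXiv:0909.2408.
2. H. Yamamoto, Source coding theory for cascade and branching communication systems, *IEEE Trans. Inf. Theory* 27 (1981), 299–308.
3. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
4. O. Massicot, G. Cervia and M. Le Treust, Empirical coordination in the finite blocklength regime: an achievability result, arXiv:2605.11810.
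5. R. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
6. K. Iwata and J. Muramatsu, An information-spectrum approach to rate-distortion function with side information, *IEICE Trans. Fundamentals* E85-A (2002), 1387–1395.
7. S. Yang and P. Qiu, An enhanced covering lemma for multiterminal source coding, arXiv:cs/0610079.
8. R. Jain, J. Radhakrishnan and P. Sen, A direct sum theorem in communication complexity via message compression, arXiv:cs/0304020.
9. M. X. Cao, N. Ramakrishnan, M. Berta and M. Tomamichel, Channel simulation: finite blocklengths and broadcast channels, arXiv:2212.11666.
10. C. T. Li and A. El Gamal, Strong functional representation lemma and applications to coding theorems, arXiv:1701.02827.
11. Y. Liu and C. T. Li, One-shot coding over general noisy networks, arXiv:2402.06021.
12. E. C. Song, P. Cuff and H. V. Poor, The likelihood encoder for lossy compression, *IEEE Trans. Inf. Theory* 62 (2016), 1836–1849.
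13. A. Feinstein, A new basic theorem of information theory, *IRE Trans. Inf. Theory* 4 (1954), 2–22.
14. I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, Academic Press, 1981.
15. A. Wyner, On source coding with side information at the decoder, *IEEE Trans. Inf. Theory* 21 (1975), 294–300.
16. A. Wyner and J. Ziv, The rate-distortion function for source coding with side information at the decoder, *IEEE Trans. Inf. Theory* 22 (1976), 1–10.
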